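\documentclass[11pt,a4paper]{scrartcl}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\find}{find}
\DeclareMathOperator{\sort}{sort}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\title{A Short Smoothed Analysis of Hoare's Find}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
\textbf{Abstract.}\,
Let $n$ adversarial numbers from $[0,1]$ be perturbed by independent uniform
noise from $[0,d]$, where $d \geq 1/n$. Fouz, Kufleitner, Manthey, and Zeini
Jahromi showed that the smoothed number of comparisons of Hoare's find is
$\Theta\bigl(\frac{n}{d+1}\sqrt{n/d}+n\bigr)$, even if the target is chosen
after the perturbation.

We give a short, self-contained proof with explicit constants. The upper bound
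comes from dividing the recursive calls into two kinds. For one kind we count
monotone subsequences, and for the other we count pairs of elements that have
not yet been separated. The lower bound is a direct calculation for the sorted
sequence. No earlier result on quicksort, left-to-right maxima, or the average
case is used, and no concentration inequality.

With small changes, the upper bound also applies to quicksort and to the
median-of-three pivot rule.
\end{abstract}

\section{Introduction}
\label{sec:intro}

In a \emph{smoothed analysis}, as proposed by Spielman and Teng~\cite{ST}, an
adversary picks an input, the input is perturbed at random, and the algorithm is
charged its expected cost. The result tells us how much noise it takes to
destroy the bad instances of an algorithm.

Hoare's find~\cite{Hoare}, also known as quickselect, is a natural test case. It
selects an element of given rank by splitting the input at a pivot and
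continuing with the part that contains the target. With the first element as the
pivot, its cost is linear on random inputs but can be quadratic on sorted ones.
Fouz, Kufleitner, Manthey, and Zeini Jahromi~\cite{FKMZ} determined the whole
transition between these two bounds under additive noise. Their proof builds on
the smoothed analysis of quicksort by Manthey and Tantau~\cite{MT}. The purpose
of this paper is to prove their theorem from first principles, by an argument
that is the same for all amounts of noise.

\subsection{Preliminaries}
\label{ssec:prelim}

We write $\Prob$ for probability, $\E$ for expectation, and $|A|$ for the total
length of a set $A$ of real numbers.

\paragraph{Perturbation Model.}
Let $n \geq 2$ and $d>0$, where $d$ may depend on $n$. The adversary chooses
$s \in [0,1]^n$. The algorithm receives the sequence $x$ with
$x_i = s_i+\nu_i$, where $\nu_1,\ldots,\nu_n$ are independent and uniform on
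$[0,d]$. Almost surely, the $x_i$ are distinct and lie in $(0,d+1)$.

\paragraph{Recursion Tree and Windows.}
A \emph{call} receives a nonempty list of $m$ elements, picks a pivot, and
compares it to the other $m-1$ elements. The elements below the pivot and those
above it, each in their original order, form the lists of its at most two
children. The root call has depth $0$ and receives $x$.

We attach to every call an open interval, its \emph{window}. The root has the
window $(0,d+1)$. If a call has window $(a,b)$ and pivot $p$, then its children
have the windows $(a,p)$ and $(p,b)$. Thus, the list of a call consists of the
elements of $x$ that lie in its window.

\paragraph{Quicksort and Hoare's Find.}
Quicksort executes all calls of the tree, and $\sort(x)$ denotes its number of
comparisons. Hoare's find executes only the calls on the path from the root to
the call whose pivot is the target. We write $\find(x,k)$ for its number of
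comparisons when the target is the $k$-th smallest element, and we set
\[
  \find(x) = \max_{1 \leq k \leq n} \find(x,k).
\]
The maximum is taken before any expectation, so the target may depend on the
noise.

\paragraph{Pivot Rules.}
Except in Section~\ref{sec:m3}, we use the \emph{classic rule} (c), which takes
the first element of the list. The \emph{median-of-three rule} (m3) takes the
median of three \emph{candidates}, the elements at positions $1$,
$\lceil m/2\rceil$, and $m$ of the list. As in~\cite{FKMZ}, comparisons spent on
choosing pivots are not counted. There are only $O(n)$ of them in the whole tree.

\subsection{Known Results}
\label{ssec:known}

For $d \geq 1/n$, Manthey and Tantau~\cite{MT} proved that the smoothed number of
left-to-right maxima and the smoothed height of binary search trees are
$\Theta(\sqrt{n/d}+\log n)$. For quicksort, they obtained
$\Theta\bigl(\frac{n}{d+1}\sqrt{n/d}+n\log n\bigr)$; see also Damerow et
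al.~\cite{Dam}.

The upper bound of Fouz et al.~\cite[Section~2]{FKMZ} for Hoare's find is taken
from the quicksort bound as long as $d \in O(n^{1/3}\log^{-2/3} n)$. For larger
$d$, they cover the elements by three overlapping classes. They prove two lemmas
that relate the cost on a sequence to the cost on its subsequences, apply the
average-case bound to one class and the quicksort bound with Chernoff's bound to
the other two, and then estimate the comparisons between different classes. Their
lower bound invokes the result on left-to-right maxima. From their work, we adopt
the observation that every $x_i$ is uniform on $[1,d]$ when conditioned to lie
there. Our lower bound also follows the plan of~\cite{FKMZ,MT}, including the
noise threshold $d-\sqrt{d/n}$.

Two further ideas that we use are known. The first is that the pivots on a path
split into an increasing and a decreasing subsequence. Corsini, Dubach, and
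F\'eray~\cite{CDF} use this to bound the height of non-uniform random search
trees. Mirfakhar, Balcan, and Beyhaghi~\cite{MBB} prove square-root bounds for
tree height and longest increasing subsequences under bounded densities. So
Lemma~\ref{lem:monotone} below is not new in substance, and its proof is the
classical count of increasing subsequences~\cite{Ham,LP}. The second idea is to
bound the largest subproblem at each depth by a sum of squares. It comes from the
analysis of Hoare's find on uniformly random inputs by Gr\"ubel and
R\"osler~\cite{GR}. See Devroye~\cite{Dev} and P{\l}echa~\cite{Ple} for more on
the worst target in that setting.

\subsection{New Results}
\label{ssec:new}

We reprove the tight bound of Fouz et al.\ for an arbitrary target, for all
$d \geq 1/n$ (Section~\ref{sec:find}). The main simplification is that we classify
\emph{calls} instead of elements. A call is outer if its window lies close to an
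end of $(0,d+1)$, and inner otherwise. Every comparison belongs to exactly one
call. Hence, there are no comparisons between classes to account for, and we
never have to run the algorithm on a subsequence. The outer calls produce the
term $\frac{n}{d+1}\sqrt{n/d}$, and the inner calls produce the term $n$. The only
tools are the union bound and Jensen's inequality.

After that, we show that the same estimates cover quicksort and the
median-of-three rule (Section~\ref{sec:m3}). For this rule, Fouz et
al.~\cite[Section~5]{FKMZ} prove lower bounds and conjecture that they are tight.
We obtain the matching upper bounds, of which we know no earlier proof.
Table~\ref{tab:bounds} collects the estimates.

\begin{table}[t]
\centering
\begin{tabular}{lll}
\toprule
algorithm & outer calls & inner calls \\
\midrule
Hoare's find (c)  & $60\,T$  & $48\,n$ \\
Hoare's find (m3) & $120\,T$ & $640\,n$ \\
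quicksort (c)     & $60\,T$  & $O(n\log n)$ \\
quicksort (m3)    & $120\,T$ & $O(n\log n)$ \\
\bottomrule
\end{tabular}
\caption{Upper bounds on the expected number of comparisons, with
$T=\frac{n}{d+1}\sqrt{n/d}$.}
\label{tab:bounds}
\end{table}

\section{Hoare's Find Under Additive Noise: Tight Bounds}
\label{sec:find}

The following is the theorem of Fouz et al., with explicit constants.

\begin{theorem}
\label{thm:main}
Let $n \geq 2$ and $d \geq 1/n$, and let $T=\frac{n}{d+1}\sqrt{n/d}$. Under the
classic rule,
\[
  \frac{T+n}{18} \;\leq\; \max_{s \in [0,1]^n} \E\bigl(\find(x)\bigr)
  \;\leq\; 60\,T+48\,n .
\]
\end{theorem}

We prove the upper bound in Section~\ref{ssec:upper} and the lower bound in
Section~\ref{ssec:lower}.

\subsection{Upper Bound for Hoare's Find}
\label{ssec:upper}

Fix $s \in [0,1]^n$, and let
\[
  F = [0,2] \cup [d-1,d+1], \qquad\text{so that } |F| \leq 4 .
\]
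A call is \emph{outer} if its window is contained in $F$, and \emph{inner}
otherwise. The parent of an inner call is again inner.

Lemma~\ref{lem:monotone} says that monotone subsequences within $F$ are short.
Lemma~\ref{lem:outer} concludes that all outer calls together are cheap.
Lemma~\ref{lem:inner} says that the inner calls shrink geometrically with their
depth.

\begin{lemma}
\label{lem:monotone}
Consider a sequence of at most $n$ independent random numbers with densities at
most $1/d$. Let $L$ be the maximum length of an increasing subsequence whose
elements lie in $F$. Then $\E(L) \leq 6\sqrt{n/d}$. The same is true for
decreasing subsequences.
\end{lemma}

\begin{proof}
The increasing $r$-tuples in $F^r$ have volume $|F|^r/r!$. So the elements at $r$
given positions lie in $F$ and increase with probability at most $(4/d)^r/r!$. An
increasing subsequence of length $L$ contains $2^L$ increasing subsequences,
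counting the empty one. Hence, with $\mu=4n/d$,
\[
  2^{\E(L)} \leq \E\bigl(2^L\bigr)
  \leq \sum_{r \geq 0} \binom nr \frac{(4/d)^r}{r!}
  \leq \sum_{r \geq 0} \frac{\mu^r}{(r!)^2}
  \leq \Biggl(\sum_{r \geq 0} \frac{\mu^{r/2}}{r!}\Biggr)^{2}
  = e^{4\sqrt{n/d}} .
\]
The claim follows because $4/\ln 2<6$. The decreasing case is symmetric.
\end{proof}

\begin{lemma}
\label{lem:outer}
Let $X$ be the total number of comparisons in all outer calls. Then
$\E(X) \leq 60\,T$.
\end{lemma}

\begin{proof}
Charge each of these comparisons to the element that is not the pivot. An element
$x_j$ can be charged only if $x_j \in F$, which has probability at most
$\min\{1,4/d\} \leq 5/(d+1)$.

The calls that contain $x_j$ form a path, and their pivots occur in $x$ from left
to right. Along this path, the pivots below $x_j$ increase and the pivots above
$x_j$ decrease. Moreover, pivots of outer calls lie in $F$. So $x_j$ is charged at
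most $L_j^+ + L_j^-$ times, where $L_j^+$ and $L_j^-$ are the maximum lengths of
an increasing and a decreasing subsequence within $F$ after deleting $x_j$ from
$x$. These lengths are independent of $x_j$, and Lemma~\ref{lem:monotone} gives
\[
  \E(X) \leq \sum_{j=1}^n \Prob(x_j \in F) \cdot \E\bigl(L_j^+ + L_j^-\bigr)
  \leq n \cdot \frac{5}{d+1} \cdot 12\sqrt{n/d} = 60\,T. \qedhere
\]
\end{proof}

\begin{lemma}
\label{lem:inner}
Let $P_\ell$ be the number of ordered pairs of distinct elements that belong to a
common inner call of depth $\ell$. Then $\E(P_\ell) \leq (23/24)^\ell\, n^2$.
\end{lemma}

\begin{proof}
We reveal the tree level by level. For each call, we reveal the value of its
pivot and, for each of its other elements, only on which side of the pivot it
lies. Condition on everything revealed at depths less than $\ell$. This
determines the windows of the calls of depth $\ell$ and the positions of their
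elements. Each revelation has either fixed a single element or confined it to an
interval. Thus, by induction on $\ell$, the elements of these calls are still
independent, and an element $x_i$ of a call with window $W$ is uniform on
$W \cap [s_i,s_i+d]$.

Consider an inner call of depth $\ell$ with window $W$, and let
$K=W \cap [1,d]$. We claim that each of its elements $x_i$ lies in $K$ with
probability at least $1/2$. This is clear if $W \subseteq [1,d]$. Otherwise, $W$
contains a point outside $[1,d]$ and, as $W \not\subseteq F$, a point of
$(2,d-1)$. So $|K| \geq 1$. Since $[s_i,s_i+d]$ consists of $[1,d]$ and a
remainder of length $1$, the probability is at least $|K|/(|K|+1) \geq 1/2$, as
claimed. Given that $x_i \in K$, it is uniform on $K$.

Now take two elements of this call. If one of them is the pivot, then they do not
share a child. If not, then with probability at least $1/8$, both of them and the
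pivot lie in $K$. Given this, the three are independent and uniform on $K$, so the
pivot separates the other two with probability $1/3$. Hence, every pair counted by
$P_\ell$ stays together with probability at most $23/24$. Every pair counted by
$P_{\ell+1}$ is also counted by $P_\ell$, because inner calls have inner parents.
Therefore, $\E(P_{\ell+1}) \leq \frac{23}{24}\,\E(P_\ell)$, and $P_0 \leq n^2$
finishes the proof.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Whatever the target is, Hoare's find executes at most one call of each depth
$\ell$. If this call is inner and has $m$ elements, then it makes
$m-1 \leq \sqrt{m(m-1)} \leq \sqrt{P_\ell}$ comparisons. Thus,
\begin{equation}
\label{eq:split}
  \find(x) = \max_k \find(x,k) \leq X+\sum_{\ell \geq 0}\sqrt{P_\ell}.
\end{equation}
By Jensen's inequality and Lemma~\ref{lem:inner}, we have
$\E(\sqrt{P_\ell}) \leq (23/24)^{\ell/2}\,n \leq (47/48)^\ell\, n$. These terms sum
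to $48\,n$, and Lemma~\ref{lem:outer} bounds $\E(X)$ by $60\,T$.
\end{proof}

\subsection{Lower Bound for Hoare's Find}
\label{ssec:lower}

For the lower bound, it suffices to search for the maximum of the perturbed
sorted sequence.

\begin{lemma}
\label{lem:lower}
Let $s_i=i/n$ for all $i$, and let $d \geq 1/n$. Then
$\E\bigl(\find(x,n)\bigr) \geq T/16$.
\end{lemma}

\begin{proof}
The pivots on the path to the maximum are the \emph{left-to-right maxima} of $x$,
the elements that exceed all their predecessors. Each of them is compared to
every later element that is larger.

Let $w=\sqrt{d/n}$. Since $d \geq 1/n$, we have $w \leq d$. The element $x_i$
exceeds the threshold $s_i+d-w$ with probability $w/d=1/\sqrt{nd}$. A predecessor
$x_{i-r}$ exceeds the same threshold with probability $\max\{0,w-r/n\}/d$. So the
probability that some predecessor does is at most
\[
  \frac1d\sum_{r \geq 1}\max\Bigl\{0,w-\frac rn\Bigr\}
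  \leq \frac1d\int_0^{nw}\Bigl(w-\frac tn\Bigr)\,\mathrm dt
  = \frac{nw^2}{2d} = \frac12 .
\]
By independence, $x_i$ is a left-to-right maximum with probability at least
$1/(2\sqrt{nd})$.

Independently of this, an element $x_j$ with $j>i$ exceeds $s_i+d$, and hence
$x_i$, with probability $\min\bigl\{1,\frac{j-i}{nd}\bigr\} \geq
\frac{j-i}{n(d+1)}$. Using $\sum_{i<j}(j-i)=(n^3-n)/6$ and
$n^2-1 \geq \frac34 n^2$, we obtain
\[
  \E\bigl(\find(x,n)\bigr)
  \geq \sum_{i<j}\frac{1}{2\sqrt{nd}}\cdot\frac{j-i}{n(d+1)}
  = \frac{n^2-1}{12\,(d+1)\sqrt{nd}} \geq \frac{T}{16}. \qedhere
\]
\end{proof}

The root call alone makes $n-1 \geq n/2$ comparisons. For the sorted sequence, we
therefore have $T+n \leq (16+2)\,\E(\find(x))$. This completes the proof of
Theorem~\ref{thm:main}.

\section{Upper Bounds for Quicksort and the Median-of-three Rule}
\label{sec:m3}

This section is not needed for Theorem~\ref{thm:main}. It shows that the proof of
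the upper bound depends very little on the algorithm or the pivot rule. The bound
for quicksort with the classic rule is due to Manthey and Tantau~\cite{MT}.

\begin{theorem}
\label{thm:m3}
Let $s \in [0,1]^n$ and $d>0$, and let $T=\frac{n}{d+1}\sqrt{n/d}$. Under both the
classic and the median-of-three rule,
\[
  \E\bigl(\find(x)\bigr) \in O(T+n)
  \qquad\text{and}\qquad
  \E\bigl(\sort(x)\bigr) \in O(T+n\log n).
\]
\end{theorem}

\begin{proof}
Section~\ref{ssec:upper} did not use $d \geq 1/n$. We first adapt
Lemmas~\ref{lem:outer} and~\ref{lem:inner} to the median-of-three rule.

\emph{Outer calls.} As in~\cite[Section~4]{FKMZ}, we use that the pivot lies
weakly between the first and the last element of the list. Suppose that an outer
call compares $x_j$ to a pivot $p<x_j$. Then the first or the last element of the
list is at most $p$. Choose such an element as the \emph{witness} of the call. It
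lies in $F$, differs from $x_j$, and is smaller than all elements of the deeper
calls that contain $x_j$. So the witnesses that are first elements form an
increasing subsequence of $x$, and those that are last elements form a decreasing
one. Pivots $p>x_j$ are treated symmetrically. Hence, $x_j$ is charged at most
$2(L_j^+ + L_j^-)$ times, and $\E(X) \leq 120\,T$.

\emph{Inner calls.} A call with at most two elements passes no pair to a child.
For a larger call, we now also reveal which candidate is the pivot. A candidate is
the pivot exactly if the other two lie on different sides of it. So this imposes
no condition beyond the revealed sides, and the conditional distributions are as
in Lemma~\ref{lem:inner}. Take two elements of an inner call. Together with the
candidates, they form a set of $r \leq 5$ elements, which lies in $K$ with
probability at least $2^{-5}$. Given this, our two elements are the smallest and
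the largest of the set with probability $1/\binom r2 \geq 1/10$, and then they do
not share a child. Thus, $\E(P_\ell) \leq (319/320)^\ell\, n^2$.

For Hoare's find, \eqref{eq:split} now yields
$\E(\find(x)) \leq 120\,T+640\,n$. For quicksort, the inner calls of depth $\ell$
have disjoint lists and make at most $\min\{n,P_\ell\}$ comparisons in total.
Under either rule, we get
\[
  \E\bigl(\sort(x)\bigr)
  \leq 120\,T+\sum_{\ell \geq 0}\min\bigl\{n,(319/320)^\ell\, n^2\bigr\}
  \in O(T+n\log n). \qedhere
\]
\end{proof}

\section{Concluding Remarks}
\label{sec:concl}

The proof gives each part of the bound $\frac{n}{d+1}\sqrt{n/d}+n$ a meaning. An
expected number of $O\bigl(\frac{n}{d+1}\bigr)$ elements land near the ends of the
range, where the adversary still has influence. Each of them meets
$O(\sqrt{n/d})$ pivots there in expectation. Everywhere else, the elements are
close enough to uniform for the cost to be linear.

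Fouz et al.\ also prove separate results on finding the median and on partial
permutations, which we have not revisited. Furthermore, they ask about noise that
is not uniform. Our treatment of the outer calls needs only independence and a
bound on the densities. Uniformity enters the upper bound only through
Lemma~\ref{lem:inner}, so this is the step that one would have to generalize.

\end{document}
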